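\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\anick}{T^{2n+1}(2^{r})}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Barc}{Bar}

\begin{document}

\title{$2$-Primary Anick fibrations by obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theriault proved that for $r\geq 3$ there is a $2$-local fibration
$S^{2n-1}\to\anick\to\Omega S^{2n+1}$ whose connecting map, followed by the
double suspension, is the $2^{r}$-power map. We give a short proof of this
theorem. The fibration is pulled back from a universal one along a map which
is built one cell at a time. The obstructions lie in homotopy groups of the
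fiber of the double suspension, and they vanish by divisibility.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix $n\geq 1$, and write $E^{2}\colon S^{2n-1}\to\Omega^{2}S^{2n+1}$ for the
double suspension. At an odd prime $p$, Cohen, Moore and
Neisendorfer~\cite{CMN1,CMN2,N2} factored the $p^{r}$-power map on
$\Omega^{2}S^{2n+1}$ through $E^{2}$. They asked in~\cite{CMN3} whether the
resulting map $\Omega^{2}S^{2n+1}\to S^{2n-1}$ is the connecting map of a
fibration over $\Omega S^{2n+1}$. Such a fibration was constructed by
Anick~\cite{A} for $p\geq 5$, and by Gray and Theriault~\cite{GT} for
$p\geq 3$; see also~\cite{T1}. At the prime~$2$, Cohen conjectured that one
exists whenever $r\geq 2$, and Theriault~\cite{T2} established this for
$r\geq 3$. We give a new proof of Theriault's theorem.

\begin{theorem}
\label{main}
Localize at $2$. For all $n\geq 1$ and $r\geq 3$ there is a homotopy fibration
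sequence
\[\Omega^{2}S^{2n+1}\xrightarrow{\ \varphi_{r}\ }S^{2n-1}\longrightarrow
  \anick\longrightarrow\Omega S^{2n+1}\]
in which $E^{2}\circ\varphi_{r}$ is homotopic to the $2^{r}$-power map.
\end{theorem}

The case $r=2$ of Cohen's conjecture is not settled here; see
Remark~\ref{r=2}.

Let $W_{n}$ be the homotopy fiber of $E^{2}$. In~\cite{GT}, Anick's space is
obtained by extending Gray's map $\Omega^{2}S^{2n+1}\to BW_{n}$ over a larger
space and taking a fiber. The extension theorem used there needs its target to
be a homotopy associative $H$-space with a null homotopic power map, and this
is not available for $BW_{n}$ at $2$. Theriault therefore solves two
successive extension problems, with targets $\Omega^{2}S^{4n+1}\{2\}$ and
$\Omega W_{2n}$. To set them up he refines a theorem of Richter~\cite{R},
factors the $4^{th}$-power map on $\Omega^{2}S^{2n+1}$ through $E^{2}$, and
shows that the $4^{th}$-power map on $\Omega W_{n}$ is null homotopic.

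We use none of these results, nor the extension theorem. We construct the
classifying map of the fibration instead. This is a single lifting problem,
whose obstructions are elements of ordinary homotopy groups. There are two
preliminary results. The first sets up the lifting problem.

\begin{theorem}
\label{universal}
There is a map $\epsilon\colon B\to\Omega S^{2n+1}_{(2)}$, with path-connected
homotopy fiber $M$, for which the following hold.
\begin{enumerate}
\item[(a)] If $Y$ is a connected $CW$-complex and
$f\colon Y\to\Omega S^{2n+1}_{(2)}$ lifts through $\epsilon$, then there is a
homotopy fibration sequence
$\Omega Y\xrightarrow{\varphi}S^{2n-1}_{(2)}\to T\to Y$
with $E^{2}\circ\varphi\simeq\Omega f$.
\item[(b)] $\Omega M$ is weakly equivalent to the $2$-local space
$W_{n}\times\Omega^{2n-1}W_{n}$.
\end{enumerate}
\end{theorem}

The second solves lifting problems of this kind, and involves no localization.
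Write $\underline{q}$ for the degree $q$ map on a sphere and
$E\colon S^{2n}\to\Omega S^{2n+1}$ for the suspension.

\begin{theorem}
\label{lifting}
Let $q\geq 4$ be a power of $2$. Let $M\to V\to\Omega S^{2n+1}$ be a homotopy
fibration in which $M$ is path-connected and $q\cdot\pi_{2nk-1}(M)=0$ for all
$k\geq 2$. If $E$ lifts to $V$, then so does
$\Omega\underline{q}\colon\Omega S^{2n+1}\to\Omega S^{2n+1}$.
\end{theorem}

Besides standard homotopy theory, three published facts are quoted, all much
older than~\cite{T2}. They are the existence of $BW_{n}$~\cite{G2}, the bound
$4\cdot\pi_{\ast}(W_{n})=0$ of~\cite{BCGMR}, and a relation between the degree
$2$ map and the squaring map~\cite{C}. They are stated in
Theorems~\ref{Wfacts} and~\ref{Cohen}. The exact value of the bound only fixes
the range of $r$: with a bound $2^{e}\geq 4$ in its place, the same proof
works for $r>e$.

Several ideas come from earlier work. The space $F$ in
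Section~\ref{sec:James} is Gray's model~\cite{G1} for the fiber of a pinch map
studied in~\cite{CMN1}. Playing the divisibility of its attaching maps against
an exponent is the idea of Gray and Theriault~\cite{GT}. Lemma~\ref{Moore} is
a form of a lemma in~\cite[\S 3]{GT}, which was adapted to the prime $2$
in~\cite{T2}; we prove it directly, without Samelson products. Spending an
extra factor of $2$ on the bottom cell is also taken from~\cite{T2}. The space
$B$ comes from the usual classification theory of fibrations~\cite{M}. Its use
for this problem appears to be new, and is what removes the need for
multiplicative information.

Section~\ref{sec:universal} contains the proof of Theorem~\ref{universal} and
Section~\ref{sec:James} that of Theorem~\ref{lifting}. The two are combined in
Section~\ref{sec:proof} to give Theorem~\ref{main}.

\section{A universal spherical fibration}
\label{sec:universal}

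In this section the spheres and $W_{n}$ are localized at $2$. We work with
compactly generated spaces, and $\Map$ denotes the space of unbased maps. We
first record what is needed about $W_{n}$.

\begin{theorem}
\label{Wfacts}
For all $n\geq 1$:
\begin{enumerate}
\item[(a)] there is a homotopy fibration
$S^{2n-1}\xrightarrow{E^{2}}\Omega^{2}S^{2n+1}\to BW_{n}$, so that
$W_{n}\simeq\Omega BW_{n}$;
\item[(b)] $W_{n}$ is $(4n-4)$-connected and $\pi_{4n-3}(W_{n})\cong\Z/2$;
\item[(c)] $4\cdot\pi_{\ast}(W_{n})=0$. \qed
\end{enumerate}
\end{theorem}

Part~(a) is due to Gray~\cite{G2}. Part~(b) is classical, and is read off from
the homology of $\Omega^{2}S^{2n+1}$. Part~(c) is due to Barratt, Cohen, Gray,
Mahowald and Richter~\cite{BCGMR}, who show that the identity map of
$\Omega^{2}W_{n}$ has order~$4$.

Abbreviate $S=S^{2n-1}$ and $L=\Omega S^{2n+1}$. Let $PL$ be the space of paths
in $L$ starting at the basepoint. Consider those maps $u\colon S\to PL$ for
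which all the paths $u(z)$, $z\in S$, end at a common point $e(u)\in L$. One
of them is $E^{2}\colon S\to\Omega L\subset PL$. Let $N$ be the path component
of $E^{2}$ in the space of all such maps.

The map $e\colon N\to L$ is a fibration, since it is a component of the
pullback of $\Map(S,PL)\to\Map(S,L)$ to the constant maps. Its fiber $N_{0}$
over the basepoint is path-connected because $L$ is simply-connected. Thus
$N_{0}$ is the component of $E^{2}$ in $\Map(S,\Omega L)$.

Let $G$ be the identity component of the monoid $\Map(S,S)$, with a whisker
added if necessary to make the identity a nondegenerate basepoint. It acts on
$S$ on the left, and on $N$ on the right by composition. For a left $G$-space
$Z$ let $\Barc(N,G,Z)$ be the two-sided bar construction. As $G$ is grouplike,
the projection $\Barc(N,G,Z)\to\Barc(N,G,\ast)$ is a quasifibration with fiber
$Z$ \cite[Theorem~7.6]{M}. Put
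\[B=\Barc(N,G,\ast),\qquad U=\Barc(N,G,S),\]
and take $E^{2}\in N\subset B$ as the basepoint of $B$.

Since $e(ug)=e(u)$, the map $e$ induces a map $\epsilon\colon B\to L$. The
evaluation $N\times S\to PL$ takes the same value on $(ug,z)$ and $(u,gz)$, so
it induces a map $U\to PL$. We obtain a strictly commutative diagram
\begin{equation}
\label{univdgrm}
\vcenter{\xymatrix{
  S\ar[r]\ar[d]^{E^{2}} & U\ar[r]\ar[d] & B\ar[d]^{\epsilon} \\
  \Omega L\ar[r] & PL\ar[r] & L}}
\end{equation}
whose rows are homotopy fibrations. Let $M$ be the homotopy fiber of
$\epsilon$. It is path-connected, as $B$ is path-connected and $L$ is
simply-connected.

\begin{proof}[Proof of Theorem~\ref{universal}]
(a) Let $\ell\colon Y\to B$ be a lift of $f$, which we may take to be pointed.
Let $T$ be the homotopy pullback of $U\to B$ along $\ell$.
By~(\ref{univdgrm}), the homotopy fibration $S\to T\to Y$ maps to the path
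fibration of $L$, by $E^{2}$ on fibers and by $\epsilon\circ\ell\simeq f$ on
bases. The connecting map of the path fibration is the identity of $\Omega L$.
Naturality of connecting maps therefore gives
$E^{2}\circ\varphi\simeq\Omega f$.

(b) Taking $Z=G$ and using $\Barc(N,G,G)\simeq N$ gives a homotopy fibration
$G\to N\to B$ whose first map is $g\mapsto E^{2}\circ g$. The null homotopy of
$G\to B$ runs along the $1$-simplices indexed by $(E^{2},g)$, and $\epsilon$
sends these to the basepoint. Passing to homotopy fibers over $L$ thus gives a
homotopy fibration
\[G\longrightarrow N_{0}\longrightarrow M\]
whose first map is again $g\mapsto E^{2}\circ g$. So $\Omega M$ is the
homotopy fiber of this map.

On the other hand, Theorem~\ref{Wfacts}~(a) gives a homotopy fibration
\[\Map(S,S)\xrightarrow{\ E^{2}_{\ast}\ }\Map(S,\Omega L)\longrightarrow
  \Map(S,BW_{n}),\]
where the base is pointed by the constant map. Since $E^{2}$ is an isomorphism
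on $\pi_{2n-1}$, the full preimage of $N_{0}$ under $E^{2}_{\ast}$ is $G$.
Hence $G\to N_{0}$ has the same homotopy fiber as $E^{2}_{\ast}$ over the point
$E^{2}$, and
\[\Omega M\simeq\Omega\Map(S,BW_{n})\simeq\Map(S,W_{n})\simeq
  W_{n}\times\Omega^{2n-1}W_{n}.\]
The last equivalence holds because $W_{n}$ is a $2$-local loop space, so that
evaluation at the basepoint of $S$ splits.
\end{proof}

\begin{corollary}
\label{Mgroups}
The group $\pi_{2n-1}(M)$ has order $2$, and $4\cdot\pi_{i}(M)=0$ for
$i\geq 2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{universal}~(b),
$\pi_{i}(M)\cong\pi_{i-1}(W_{n})\times\pi_{i+2n-2}(W_{n})$, as groups if
$i\geq 2$ and as sets if $i=1$. Now apply Theorem~\ref{Wfacts}~(b) and~(c).
\end{proof}

\section{The relative James construction and the proof of
Theorem~\ref{lifting}}
\label{sec:James}

Nothing is localized in this section. Fix a power $q\geq 4$ of $2$, and let
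$P^{m}=S^{m-1}\cup_{q}e^{m}$ be the mod-$q$ Moore space. We use the standard
fact that, since $4$ divides $q$, the identity map of $P^{m}$ has order $q$
for $m\geq 4$ (see~\cite{N1}).

Let $X$ be the reduced mapping cylinder of
$\underline{q}\colon S^{2n}\to S^{2n}$, and let $A=S^{2n}$ be its source end.
So $X\simeq S^{2n}$ and the inclusion $A\subset X$ has degree $q$. Let $J(X)$
be the James construction~\cite{J}, the free topological monoid on the pointed
space $X$. Under the equivalences $J(A)\simeq\Omega S^{2n+1}\simeq J(X)$, the
inclusions $X\subset J(X)$ and $J(A)\subset J(X)$ become $E$ and
$\Omega\underline{q}$ respectively.

For $k\geq 1$, let $F_{k}\subset J(X)$ be the image of the multiplication
$X\times A^{k-1}\to J(X)$. Let $F=\bigcup_{k}F_{k}$, and let
$\imath\colon F\to J(X)$ be the inclusion. Then
\[F_{1}=X,\qquad F\cdot A\subset F,\qquad J(A)\subset F.\]
The $F_{k}$ are subcomplexes of $J(X)$ without $1$-cells, so they are
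simply-connected. The cells of $F_{k}$ not in $F_{k-1}$ have dimension at
least $2nk$, and
\[F_{k}/F_{k-1}=X\wedge A\wedge\cdots\wedge A\simeq S^{2nk}.\]
By the theorems of Hurewicz and Whitehead,
$\pi_{2nk}(F_{k},F_{k-1})\cong\Z$ for $k\geq 2$, and a generator gives a
homotopy equivalence $F_{k-1}\cup e^{2nk}\simeq F_{k}$ relative to $F_{k-1}$.

It also follows that $\widetilde{H}_{\ast}(F;\Z)$ is free on classes $x_{k}$
for $k\geq 1$, where $x_{k}$ is the image of the generator of
$H_{2nk}(X\times A^{k-1})$. Write $H_{\ast}(J(X);\Z)=\Z[x]$ and let $[A]$ be
the fundamental class of $A$. Then, by construction,
\begin{equation}
\label{hlgy}
  x_{k}\cdot[A]=x_{k+1},\qquad \imath_{\ast}(x_{k})=q^{k-1}x^{k}.
\end{equation}

\begin{lemma}
\label{Moore}
For each $k\geq 2$ there is a map $y_{k}\colon P^{2nk}\to F$ such that
\begin{enumerate}
\item[(a)] $\imath\circ y_{k}$ is null homotopic;
\item[(b)] $y_{k}$ induces an isomorphism on $H_{2nk}(\ ;\Z/2)$.
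\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=2$. The pairs $(J(X),X)$ and $(F,X)$ are $(4n-1)$-connected, so the
Hurewicz theorem identifies their groups $\pi_{4n}$ with the infinite cyclic
groups generated by $x^{2}$ and $x_{2}$ respectively. Choose
$\chi\colon(D^{4n},S^{4n-1})\to(J(X),X)$ representing $x^{2}$. Let
$\rho\colon P^{4n}\to D^{4n}$ be the inclusion of the boundary on $S^{4n-1}$
and the cone on $\underline{q}$ on the top cell. The composite
$\chi\circ\rho$ is null homotopic, as it factors through a disk. It sends
$S^{4n-1}$ into $X$, and its top cell represents
$qx^{2}=\imath_{\ast}(x_{2})$ in $\pi_{4n}(J(X),X)$. That cell can therefore be
deformed, relative to its boundary, to a map into $F$ representing $x_{2}$.
The resulting map $P^{4n}\to F$ is $y_{2}$.

Now suppose $y_{k}$ is given, and put $m=2nk$. Let $c\colon P^{2n}\to A$ be the
pinch map to the top cell. Since $\underline{q}\circ c$ is null homotopic, $c$
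becomes null homotopic in $X$. Define
\[g\colon P^{m}\times P^{2n}\longrightarrow F,\qquad
  g(v,w)=y_{k}(v)\cdot c(w).\]
By~(\ref{hlgy}), $g$ induces an isomorphism on $H_{m+2n}(\ ;\Z/2)$. The map
$\imath\circ g$ is a product in $J(X)$ of two null homotopic maps, so it is
null homotopic.

The restriction of $g$ to $\ast\times P^{2n}$ is $c$, which is null homotopic
in $X\subset F$. So $g$ factors up to homotopy through a map
\[\overline{g}\colon Q=(P^{m}\times P^{2n})/(\ast\times P^{2n})
  \longrightarrow F.\]
As $\ast\times P^{2n}$ is a retract of the product, the Puppe sequence shows
that $[Q,J(X)]\to[P^{m}\times P^{2n},J(X)]$ has trivial kernel. Hence
$\imath\circ\overline{g}$ is null homotopic as well.

Since $P^{m}$ is a suspension, $Q\simeq P^{m}\vee(P^{m}\wedge P^{2n})$. The
smash product is the cofiber of $q$ times the identity of $P^{m+2n-1}$, which
is null homotopic. Thus
\[Q\simeq P^{m}\vee P^{m+2n-1}\vee P^{m+2n}.\]
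The last summand carries $H_{m+2n}(Q;\Z/2)$, and we let $y_{k+1}$ be the
restriction of $\overline{g}$ to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
We may assume that $V\to J(X)$ is a fibration with fiber $M$. Since
$J(A)\subset F$, it suffices to lift $\imath$ to $V$. By hypothesis there is a
lift on $F_{1}=X$. We show that for $k\geq 2$ every lift
$\sigma\colon F_{k-1}\to V$ extends over $F_{k}$; the union of the successive
extensions is then a lift on $F$.

Put $m=2nk$. The maps $\imath$ and $\sigma$ induce a homomorphism from
$\pi_{m}(F_{k},F_{k-1})$ to the $m^{th}$ relative homotopy group of the map
$V\to J(X)$. This is the usual obstruction homomorphism
\[o\colon\Z\cong\pi_{m}(F_{k},F_{k-1})\longrightarrow\pi_{m-1}(M).\]
For $\alpha\colon(D^{m},S^{m-1})\to(F_{k},F_{k-1})$, the class $o(\alpha)$
vanishes if and only if $\sigma\circ\alpha|_{S^{m-1}}$ extends to a lift of
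$\imath\circ\alpha$. As $F_{k}\simeq F_{k-1}\cup e^{m}$, it is enough to show
that $o=0$.

By cellular approximation we may take $y_{k}$ to be a map of pairs
$(P^{m},S^{m-1})\to(F_{k},F_{k-1})$. Let $\alpha\in\pi_{m}(F_{k},F_{k-1})$ be
the image of the top cell. By Lemma~\ref{Moore}~(b), $\alpha$ is an odd
multiple of a generator. By Lemma~\ref{Moore}~(a), the pullback of $V$ along
$\imath\circ y_{k}$ is fiber homotopy equivalent to $P^{m}\times M$. The lift
$\sigma$ gives a section of this pullback over $S^{m-1}$, which corresponds to
a map $S^{m-1}\to M$. Since $q\cdot\pi_{m-1}(M)=0$, that map extends over
$P^{m}$. Hence the section extends over $P^{m}$, and so $o(\alpha)=0$. The
group $\pi_{m-1}(M)$ has no odd torsion, so $o=0$.
\end{proof}

\section{The construction of the space $\anick$}
\label{sec:proof}

It remains to deal with the bottom cell and to pass from degree maps to power
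maps. Write $2^{j}$ for the $2^{j}$-power map on a loop space. By
Cohen~\cite[\S 4]{C}, twice the difference $\Omega^{2}\underline{2}-2$ is null
homotopic on $\Omega^{2}S^{2n+1}$. We use this in the following form.

\begin{theorem}
\label{Cohen}
Localized at $2$, the self-maps $2\circ\Omega^{2}\underline{2}$ and $4$ of
$\Omega^{2}S^{2n+1}$ are homotopic. \qed
\end{theorem}

Applying this $j$ times gives
\begin{equation}
\label{powers}
  2\circ(\Omega^{2}\underline{2})^{j}\simeq 2^{j+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=2^{r-1}$, so that $q\geq 4$. Let $h$ be the composite
\[h\colon\Omega S^{2n+1}\xrightarrow{\ 2\ }\Omega S^{2n+1}\longrightarrow
  \Omega S^{2n+1}_{(2)}\]
of the squaring map and the localization. Pulling $\epsilon$ back along $h$
gives a homotopy fibration $M\to V\to\Omega S^{2n+1}$.

The class of $h\circ E$ in $\pi_{2n}(\Omega S^{2n+1}_{(2)})$ is divisible by
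$2$. By Corollary~\ref{Mgroups} the group $\pi_{2n-1}(M)$ has order $2$, so the
boundary homomorphism of $\epsilon$ annihilates this class. Thus $h\circ E$
lifts to $B$, that is, $E$ lifts to $V$. Corollary~\ref{Mgroups} also gives
$q\cdot\pi_{2nk-1}(M)=0$ for $k\geq 2$. By Theorem~\ref{lifting},
$\Omega\underline{q}$ lifts to $V$. Hence $f=h\circ\Omega\underline{q}$ lifts
to $B$.

Theorem~\ref{universal}~(a) now provides a homotopy fibration
$S^{2n-1}_{(2)}\to T\to\Omega S^{2n+1}$ whose connecting map $\varphi$
satisfies $E^{2}\circ\varphi\simeq\Omega f$. Its base is simply-connected and
its fiber is nilpotent, so it remains a homotopy fibration after localizing at
$2$. Define $\anick$ and $\varphi_{r}$ to be the localizations of $T$ and
$\varphi$. The loop of the squaring map on $\Omega S^{2n+1}$ is homotopic to
the squaring map on $\Omega^{2}S^{2n+1}$. So~(\ref{powers}) gives
\[E^{2}\circ\varphi_{r}\simeq 2\circ\Omega^{2}\underline{q}\simeq
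  2\circ(\Omega^{2}\underline{2})^{r-1}\simeq 2^{r}.\qedhere\]
\end{proof}

\begin{remark}
\label{r=2}
The argument spends a factor of $2$ on the bottom cell and a factor of $4$ on
the others, and so does not reach $r=2$. The squaring map cannot simply be
omitted, because $E$ does not lift to $B$. Indeed, a lift would give a
$2$-local fibration $S^{2n-1}\to T\to S^{2n}$ with odd Euler class. Its
projection would be a map $S^{4n-1}\to S^{2n}$ of odd Hopf invariant, which is
stably essential. But by~(\ref{univdgrm}) its composite with $E$ would be null
homotopic.
\end{remark}

\begin{remark}
The proof also applies at an odd prime $p$, with $q=p^{r}$ for any $r\geq 1$
and with mod-$p$ homology in Lemma~\ref{Moore}. There
$p\cdot\pi_{\ast}(W_{n})=0$ by~\cite{CMN1,CMN2,N2}, and $W_{n}$ is
$(2np-4)$-connected, so $\pi_{2n-1}(M)=0$. The squaring map is then not needed,
and $\Omega\underline{q}$ is already the $q^{th}$-power map. This recovers the
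existence of the fibrations in~\cite{A,GT}, though not their $H$-structures.
\end{remark}

\end{document}
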